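\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\vg}{\vec g}
\newcommand{\va}{\vec\alpha}

\begin{document}

\title{On Domain Walls and the Monopole Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanany and Tong related the moduli space of BPS domain walls in $U(k)$ gauge theory with $N$ flavors to the fixed set of a circle action on a moduli space of $SU(N)$ monopoles. Their relation captures the topology and the asymptotic metric, but not the metric in the interior. We prove that it becomes an isometry at weak gauge coupling. For every $k$, $N$ and pair of vacua, the domain wall metric converges, with all derivatives on compact sets, to the restriction of the hyperk\"ahler metric on Nahm data. At every finite coupling the two spaces are biholomorphic and have the same K\"ahler class. The reason is that, after a linear shift of the adjoint scalar, the wall equations are exactly truncated Nahm equations whose impurities have been smeared into Gaussians.
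\end{abstract}

\tableofcontents

\section{Introduction}

In gauge theories with eight supercharges, domain walls behave much like magnetic monopoles. Each carries a phase, and exciting it makes the soliton dyonic \cite{AT}. In the Higgs phase, a confined monopole is a kink on a vortex string \cite{Tong03}. Hanany and Tong \cite{HT} turned this resemblance into a relation between moduli spaces,
\begin{equation}\label{HTrel}
\cW\;\cong\;\cM_{\vg}\big|_{\hat k=0}.
\end{equation}
Here $\cW$ is a moduli space of walls, $\cM_{\vg}$ is the moduli space of monopoles of the same charge, and $\hat k$ generates a rotation combined with a gauge transformation. They identified the right-hand side with a space of truncated Nahm data. On the basis of a D-brane construction, they conjectured that these data also describe the walls, and they checked that the data reproduce the ordering of walls on the line.

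The relation \eqref{HTrel} was proposed for the topology and the asymptotic metric only. The full metrics differ, since walls interact exponentially at large distance while monopoles interact by a power law. Whether the complex structures and K\"ahler classes agree was left open in \cite{HT}.

Much is known about each side separately. Isozumi, Nitta, Ohashi and Sakai described the walls by a moduli matrix and their topological sectors as strata of a Grassmannian \cite{INOS,Eto04}. Sakai and Yang proved existence and uniqueness in the abelian theory \cite{SY}. The wall metric has an integral representation \cite{Eto06}, which has been evaluated in examples at infinite coupling and at special finite couplings \cite{Tong02,IOS,Eto06}. At weak coupling a wall has a wide interior in the Coulomb phase, bounded by two thin layers \cite{ShY}. We are not aware of an earlier determination of the multi-wall metric in this regime.

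In this paper we show that the weak coupling limit of the wall metric is the monopole metric. Let $e$ be the gauge coupling and $v^2$ the Fayet--Iliopoulos parameter, and put $\eps=e^2v^2$. Let $G_\eps$ be the wall metric, and $G_0$ the metric induced on the fixed set by the hyperk\"ahler metric on Nahm data. For each $\eps>0$ we construct a biholomorphism $\Theta_\eps$ from the fixed set to $\cW$, which proves the conjecture of \cite{HT}, and we show that both K\"ahler classes vanish. Our main result is that, at fixed masses,
\begin{equation}\label{main0}
v^{-2}\,\Theta_\eps^*G_\eps=G_0+O(\eps^{1/4})\qquad(\eps\to0)
\end{equation}
on compact sets. This includes the region where the walls coincide, and it holds in all non-abelian sectors. In particular the Nahm equations and their matching conditions follow from the field theory, with no appeal to branes. It is notable that the metrics agree as $e\to0$, while the brane picture of \cite{HT} is drawn at $e\to\infty$.

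Section 2 rewrites the wall equations in Nahm form and recalls the moduli matrix. Section 3 describes the fixed set in the monopole moduli space, states the result precisely and gives examples. Section 4 contains the proof of \eqref{main0}.

\section{Domain Walls}

The theory has a $U(k)$ gauge field, a Hermitian adjoint scalar $\sigma$, and $N$ fundamental scalars $Q_j$ of masses $m_1>\dots>m_N$. A vacuum is labelled by a $k$-element subset $\Xi\subset\{1,\dots,N\}$. In it the $Q_a/v$ with $a\in\Xi$ form an orthonormal basis, $\sigma Q_a=m_aQ_a$, and the other $Q_j$ vanish. With $D_x=\partial_x-iA_x$, the Bogomolny equations are
\begin{equation}\label{bps}
D_x\sigma=e^2\Big(\sum_jQ_jQ_j^\dagger-v^2\Big),\qquad D_xQ_j=(\sigma-m_j)Q_j .
\end{equation}
We fix two vacua $\Xi_\pm$. The moduli space $\cW_\eps$ consists of the solutions that tend to the gauge orbits of $\Xi_\pm$ as $x\to\pm\infty$, modulo gauge transformations. Its metric is the kinetic energy of the zero modes,
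\begin{equation}\label{manton}
G_\eps=\int dx\,\Big[\frac1{2e^2}\Tr(\delta\sigma^2+\delta A_x^2)+\sum_j|\delta Q_j|^2\Big].
\end{equation}
The charge is $\vg=\sum_jn_j\va_j$, where $\va_j$ are the simple roots of $su(N)$ and
\[
n_j=|\Xi_-\cap[1,j]|-|\Xi_+\cap[1,j]| .
\]
We assume all $n_j\ge0$, since otherwise there are no walls. Each flavor has one of four types:
\[
\begin{array}{c|cccc}
\text{type of }j&+&-&L&R\\ \hline
j\text{ belongs to}&\text{neither vacuum}&\text{both}&\Xi_-\text{ only}&\Xi_+\text{ only}\\
n_j-n_{j-1}&0&0&1&-1
\end{array}
\]

\subsection{The Wall Equations in Nahm Form}

We change variables by setting
\begin{equation}\label{change}
t=\eps x,\quad s_j=-m_j,\quad \sigma=-t+\eps X,\quad A_x=\eps A,\quad Q_j=v\sqrt\eps\,q_j,\quad \alpha=X+iA .
\end{equation}
A prime will denote $d/dt$. The equations \eqref{bps} become
\begin{equation}\label{eqs}
q_j'=\Big(\alpha-\frac{t-s_j}{\eps}\Big)q_j,\qquad
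\mu:=X'-i[A,X]-\sum_jq_jq_j^\dagger=0 .
\end{equation}
We write $\Phi=(\alpha,q_j)$. The integral \eqref{manton} is $v^2\|\delta\Phi\|^2$, where
\[
\|\delta\Phi\|^2=\int dt\,\Big[\tfrac12|\delta\alpha|^2+\sum_j|\delta q_j|^2\Big],\qquad |M|^2=\Tr M^\dagger M .
\]
The corresponding Hermitian product is $\langle\ ,\ \rangle$.

Let $\delta_j(t)=(\pi\eps)^{-1/2}\exp(-(t-s_j)^2/\eps)$, a Gaussian of unit integral. Following \cite{INOS}, we solve the first equation in \eqref{eqs} by
\begin{equation}\label{frame}
\alpha=\gamma'\gamma^{-1},\qquad q_j=\rho_j^{1/2}\,\gamma\, w_j .
\end{equation}
Here the $w_j$ are constant vectors in a $k$-dimensional space $E$, $\gamma(t):E\to\C^k$ is invertible, and $\rho_j$ is any positive constant multiple of $\delta_j$. We choose
\begin{equation}\label{rho}
\rho_j=\delta_j\ \ (+),\qquad \rho_j=\frac{\delta_j}{2\eps}\ \ (-),\qquad
\rho_j=\frac1\eps\exp\Big(-1-\frac{(t-s_j)^2}{\eps}\Big)\ \ (L,R).
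\end{equation}
The remaining equation now reads
\begin{equation}\label{smeared}
X'-i[A,X]=\sum_j\rho_j\,(\gamma w_j)(\gamma w_j)^\dagger .
\end{equation}
This is the truncated Nahm equation with sources of width $\sqrt\eps$, and no approximation has been made. For type $+$ it is clear what to expect as $\eps\to0$. For the other three types $\gamma w_j$ becomes very large away from $s_j$, and the limit needs an argument.

\subsection{Gauge Transformations and the Metric}

A complex gauge transformation $h$ acts by $\gamma\mapsto h\gamma$. On variations of $\Phi$ it acts by $h\cdot(\delta\alpha,\delta q)=(h\,\delta\alpha\,h^{-1},h\,\delta q)$. The infinitesimal action is
\[
L_\Phi\eta=(\eta'+[\eta,\alpha],\ \eta q_j).
\]
For Hermitian $\xi$ of compact support, define
\[
\cE_\Phi(\xi)=-\int\Tr(\xi\mu)=\int\Big[\Tr X(\xi'-i[A,\xi])+\sum_jq_j^\dagger\xi q_j\Big].
\]
Below we extend this to $\xi\in H^1(\R)$ by continuity. It is quadratic in the fields, and expanding gives the exact identity
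\begin{equation}\label{quad}
\cE_{\Phi+\Psi}(\xi)=\cE_\Phi(\xi)+2\re\langle\Psi,\,L_{\Phi+\Psi/2}\,\xi\rangle .
\end{equation}
We need three consequences.

First, unitary gauge transformations preserve $\mu=0$. On a wall, therefore, $\re\langle L_\Phi(i\zeta),L_\Phi\xi\rangle=0$ for Hermitian $\xi,\zeta$, so that
\begin{equation}\label{orth}
\|L_\Phi(\xi+i\zeta)\|^2=\|L_\Phi\xi\|^2+\|L_\Phi\zeta\|^2 .
\end{equation}

Second, let $\Psi$ be a square-integrable variation of a wall that preserves the first equation in \eqref{eqs}. The tangent vector it represents has squared length
\begin{equation}\label{quot}
G_\eps=v^2\inf_{\eta\in H^1}\|\Psi+L_\Phi\eta\|^2 .
\end{equation}
Indeed, stationarity in the Hermitian part of $\eta$ is the linearization of $\mu=0$, and stationarity in the anti-Hermitian part is Gauss' law. This is the usual description of $G_\eps$ as a K\"ahler quotient metric.

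Third, differentiate $\cE_{e^{r\xi}\Phi}(\chi\xi)$ in $r$, with $\chi$ a scalar test function, and integrate over $0\le r\le1$. The result is
\begin{equation}\label{convex}
\Tr\xi\big(\mu(e^\xi\Phi)-\mu(\Phi)\big)=\tfrac12(|\xi|^2)''-\int_0^1\Big[|\nabla_r\xi|^2+2\sum_j|\xi e^{r\xi}q_j|^2\Big]dr ,
\end{equation}
where $\nabla_r\xi=e^{r\xi}(\xi'+[\xi,\alpha])e^{-r\xi}$. Since $\Tr(\xi\nabla_r\xi)=\Tr\xi\xi'$, we also have
\begin{equation}\label{kato}
|\nabla_r\xi|\ge\big|\,|\xi|'\,\big| .
\end{equation}

\subsection{The Moduli Matrix}\label{s:matrix}

The boundary conditions restrict the moduli matrix $w=(w_1,\dots,w_N)$. Near $t=-\infty$ the $q_a$ with $a\in\Xi_-$ are independent, so the corresponding $w_a$ form a basis. If $w_i=\sum c_aw_a$, then $q_i=\sum c_a(\rho_i/\rho_a)^{1/2}q_a$. For $i\notin\Xi_-$ this tends to zero exactly when $c_a=0$ for all $a>i$. The same argument applies at $+\infty$. Set
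\[
F_j^-={\rm span}(w_1,\dots,w_j),\qquad F_j^+={\rm span}(w_j,\dots,w_N).
\]
The conditions are then
\begin{equation}\label{rich}
F_j^-\ne F_{j-1}^-\iff j\in\Xi_-,\qquad F_j^+\neq F_{j+1}^+\iff j\in\Xi_+ .
\end{equation}
Let $\cR$ be the set of such $w$ modulo $GL(E)$. It is the intersection of two opposite Schubert cells in the Grassmannian, and is the topological sector of \cite{INOS,Eto04}.

We need the auxiliary fact that each point of $\cR$ gives exactly one wall. We include a proof by the standard convexity method, which goes back to Donaldson \cite{Don}.

Two walls with the same $w$ differ, up to a unitary gauge transformation, by $e^\xi$ with $\xi$ Hermitian. The boundary conditions give $\xi\to0$ at both ends. By \eqref{convex}, $|\xi|^2$ is convex, so $\xi=0$.

For existence, choose a smooth $\gamma$ which, for large $\pm t$, sends the vectors $(\eps\rho_a)^{1/2}w_a$, $a\in\Xi_\pm$, to a constant orthonormal basis. The resulting $\Phi$ has exponentially decaying $\mu$, and $\sum q_jq_j^\dagger\ge c>0$ everywhere. On $[-T,T]$, minimize $\int(\Tr X^2+\sum|q_j|^2)$ over positive matrices $H=\gamma^\dagger\gamma$, keeping the boundary values fixed. Since $\Tr X^2=\frac14\Tr(H^{-1}H')^2$, this is the energy of a path in a complete manifold plus a non-negative potential. A minimizer $e^\xi\Phi$ therefore exists, and it solves $\mu=0$. With $d=|\xi|$, equations \eqref{convex} and \eqref{kato} give
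\[
\int_{-T}^T\Big[d'^2+\frac{c'd^2}{1+d}\Big]\le\|\mu(\Phi)\|_{L^1}\sup d .
\]
The left side is at least a constant times $\int_0^{\sup d}y(1+y)^{-1/2}dy$, which grows like $(\sup d)^{3/2}$. Hence $\xi$ is bounded independently of $T$, and by \eqref{convex} it is then bounded in $H^1$.

The equation supplies local bounds on derivatives, so a subsequence converges to a solution with $\xi\in H^1(\R)$. As $\xi\to0$ at infinity, the $Q_j$ approach the vacua. So does $\sigma$: for $a\in\Xi_\pm$, the function $|(\sigma-m_a)Q_a|^2$ is integrable near $\pm\infty$ and has bounded derivative by \eqref{bps}.

The linearization of $\mu$ in $\xi$ is the invertible operator $-2L_\Phi^*L_\Phi$, so the wall depends smoothly on $w$. Since $w$ is holomorphic in $\Phi$, we have $\cW_\eps\cong\cR$ as complex manifolds.

\section{Monopoles}

Consider framed $SU(N)$ monopoles of charge $\vg$ whose Higgs field has asymptotic eigenvalues $m_j$. By the theorem of Hurtubise and Murray \cite{HM}, in the form given in \cite[Theorem 3.4]{Biel}, their moduli space $\cM_{\vg}$ is diffeomorphic to a moduli space of Nahm data.

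In our sectors $|n_j-n_{j-1}|\le1$, so the data have no poles. They consist of Hermitian $n_j\times n_j$ matrices $\hat A,\hat X_1,\hat X_2,\hat X_3$ on each interval $[s_j,s_{j+1}]$. At each $s_j$ of type $\pm$ there are also a column vector $\psi_j$ and a row vector $\tpsi_j$. Gauge transformations are continuous at these points. At a point of type $L$ or $R$, a gauge transformation equal to $h$ on the smaller side equals ${\rm diag}(h,1)$ on the larger side. We call gauge transformations and gauge parameters obeying these conditions \emph{admissible}.

As in \cite{HT}, we give $\cM_{\vg}$ the hyperk\"ahler $L^2$ metric on Nahm data. The Nahm transform preserves the complex structures and the geodesics \cite[Remark 3.5]{Biel}. We neither use nor prove that it is an isometry onto the $L^2$ metric on monopole fields.

\subsection{The Truncated Nahm Equations}

Following \cite{HT}, let the circle multiply by $e^{i\theta}$ the matrix $\hat X_1+i\hat X_2$, the $\tpsi_j$ of type $+$, and the $\psi_j$ of type $-$. This is a rotation combined with a change of framing.

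At a fixed point of the moduli space, the action is undone by a gauge transformation $h$. Since $\hat\alpha=\hat X_3+i\hat A$ is unchanged, $h'=[\hat\alpha,h]$. If $h=1$ on one interval, admissibility gives $h=1$ at the start of the next, and hence throughout it. Starting from $n_0=0$, we find $h=1$ everywhere. So all the rotated fields vanish.

The fixed set $\cN$ is thus described by the configurations
\[
\nu=(\hat\alpha;\ \psi_j\text{ of type }+;\ \tpsi_j\text{ of type }-),\qquad
\|\nu\|^2=\int\tfrac12|\hat\alpha|^2+\sum|\psi_j|^2+\sum|\tpsi_j|^2 .
\]
Gauge parameters act by $\hat L_\nu\hat\eta=(\hat\eta'+[\hat\eta,\hat\alpha],\ \hat\eta(s_j)\psi_j,\ -\tpsi_j\hat\eta(s_j))$. Writing $\hat X=\hat X_3$, the surviving Nahm equation is
\begin{equation}\label{nahm}
\hat X'-i[\hat A,\hat X]=\sum_{+}\psi_j\psi_j^\dagger\,\delta(t-s_j)-\sum_-\tpsi_j^\dagger\tpsi_j\,\delta(t-s_j),
\end{equation}
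with the common block of $\hat X$ continuous at points of type $L$ and $R$. Integrating by parts, these conditions are equivalent to
\begin{equation}\label{weak}
\re\langle\nu,\hat L_{\nu/2}\,\hat\xi\rangle=0\qquad\text{for all admissible Hermitian }\hat\xi .
\end{equation}
A tangent vector to $\cN$ is represented by a \emph{horizontal} $\nu_1$, one for which $\langle\nu_1,\hat L_\nu\hat\eta\rangle=0$ for all admissible complex $\hat\eta$. Its squared length in the induced metric $G_0$ is $\|\nu_1\|^2$.

Each complex gauge orbit contains exactly one solution up to unitary gauge transformations. To see this, minimize $\int\Tr\hat X^2+\sum|\psi_j|^2+\sum|\tpsi_j|^2$ on the orbit. The variable is a path of positive matrices on each interval, subject to closed matching conditions, and the first term is its energy. The starting point of each path is determined by the end point of the preceding one. Minimizing sequences therefore stay in a compact set, and a minimum exists. It satisfies \eqref{weak}. The second derivative along $e^{r\hat\xi}$ is $4\|\hat L_\nu\hat\xi\|^2$, which is positive for $\hat\xi\neq0$ by the induction used above. The solution is therefore unique and nondegenerate, and depends smoothly on the orbit.

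\subsection{From Nahm Data to the Moduli Matrix}\label{s:chain}

Take any configuration $\nu$, whether or not it solves \eqref{nahm}. Let $V_j$ be the space of solutions of $y'=\hat\alpha y$ on $[s_j,s_{j+1}]$, with $V_0=V_N=0$. At each $s_j$ we define a space $U_j$, injections $V_{j-1}\to U_j\leftarrow V_j$, and a vector $w_j\in U_j$.

\medskip\noindent\underline{Type $+$:} $U_j=\C^{n_j}$, both maps are $y\mapsto y(s_j)$, and $w_j=\psi_j$.

\smallskip\noindent\underline{Types $L$, $R$:} $U_j$ is the larger of $\C^{n_{j-1}}$ and $\C^{n_j}$, and contains the smaller as its first coordinates. Both maps are $y\mapsto y(s_j)$, and $w_j$ is the last basis vector.

\smallskip\noindent\underline{Type $-$:} $U_j=\C^{n_j}\oplus\C$ and $w_j=(0,1)$. The map from $V_{j-1}$ is $y\mapsto(y(s_j),0)$. The map from $V_j$ is $y\mapsto(y(s_j),-\tpsi_jy(s_j))$.

\medskip
In every case
\begin{equation}\label{chain}
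U_j=V_{j-1}+\C w_j=V_j+\C w_j,\qquad
w_j\notin V_{j-1}\Leftrightarrow j\in\Xi_-,\quad w_j\notin V_j\Leftrightarrow j\in\Xi_+ .
\end{equation}
Conversely, choosing frames in a chain that obeys \eqref{chain} produces a configuration $\nu$, unique up to admissible complex gauge transformations.

Now glue the $U_j$ along the $V_j$ to form a single space $E$. If we glue from the left, the $j$th step adds the line $\C w_j$ precisely when $j\in\Xi_-$. If we glue from the right, it does so precisely when $j\in\Xi_+$. Thus $\dim E=k$ and \eqref{rich} holds, and we obtain a point $w(\nu)\in\cR$.

In the other direction, given $w\in\cR$, set $U_j=F_j^-\cap F_j^+$ and $V_j=F_j^-\cap F_{j+1}^+$. Since $F_j^-+F_{j+1}^+=E$, we have $\dim V_j=n_j$, and \eqref{chain} follows from \eqref{rich}. Comparing dimensions shows that the two constructions are inverse. Both are holomorphic, because all ranks are constant. Hence $\cN\cong\cR$.

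\subsection{The Relationship between the Two Metrics}

We can now state the result. Let $\Theta_\eps:\cN\to\cW_\eps$ send $\nu$ to the wall with moduli matrix $w(\nu)$, in the normalization \eqref{rho}.

\medskip\noindent{\bf Theorem.} {\it Fix distinct masses and two vacua $\Xi_\pm$ with all $n_j\geq0$.
\begin{enumerate}
\item[(a)] For every $\eps>0$, the map $\Theta_\eps$ is a biholomorphism from $\cN=\cM_{\vg}|_{\hat k=0}$ onto $\cW_\eps$. The K\"ahler forms of $G_0$ and $G_\eps$ are both exact.
\item[(b)] For each compact $K\subset\cN$ there are $C,\eps_0>0$ such that, on $K$ and for $\eps<\eps_0$,
\[
(1-C\eps^{1/4})\,G_0\ \le\ v^{-2}\,\Theta_\eps^*G_\eps\ \le\ (1+C\eps^{1/4})\,G_0 .
\]
Moreover $v^{-2}\Theta_\eps^*G_\eps\to G_0$ in $C^\infty$ on compact sets.
\end{enumerate}}

\medskip
It follows from (b) that the curvature converges, and that wall scattering converges to the geodesic motion of monopoles on any bounded time interval.

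The biholomorphism in (a) was established in Sections \ref{s:matrix} and \ref{s:chain}. For the K\"ahler classes, build the chain \eqref{chain} from the left. Type $+$ requires a vector, type $-$ a covector, and type $L$ no choice. Type $R$ requires a splitting $V_{j-1}=V_j\oplus\C w_j$, and the space of these is homotopy equivalent to $S^{2n_{j-1}-1}$. So $\cR$ is a tower of fiber bundles, and it is a product with one factor for each maximal run of non-zero $n_j$. Within a run, only the last step has a circle as its fiber. Each factor is therefore homotopy equivalent to a circle times a $2$-connected space, and
\[
H^2(\cR;\R)=\Lambda^2H^1(\cR;\R).
\]
Complex conjugation $w\mapsto\bar w$ reverses each circle, so it acts trivially on $H^2$. But it is an anti-holomorphic isometry of both metrics, so it reverses both K\"ahler forms. Their classes must vanish, which completes the proof of (a).

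We prove (b) in the next section, after three examples.

\subsubsection*{\it Example 1: $\vg=\va_1+\va_2$}

Take $k=1$ and $N=3$, with types $L,+,R$. The separation of the walls is $r=|\psi_2|^2$. Define $\ell$ by $\ell^{-1}=(m_1-m_2)^{-1}+(m_2-m_3)^{-1}$. The relative part of the flat metric is $\frac12\ell\,(dr^2+d\hat A_{\rm rel}^2)+|d\psi_2|^2$, where $\hat A_{\rm rel}$ is the difference of the constant values of $\hat A$ on the two intervals. Dividing by the $U(1)$ at $s_2$ leaves the phase $\vartheta=\arg\psi_2-\ell\hat A_{\rm rel}$, and
\[
G_0^{\rm rel}=\frac14\Big(2\ell+\frac1r\Big)dr^2+\Big(2\ell+\frac1r\Big)^{-1}d\vartheta^2 .
\]
This is the cigar inside Taub--NUT space that appears in \cite{HT}. By the theorem it is the limiting metric of two walls, including its $1/r$ term. For $k=1$ and general $N$, one obtains in the same way the Lee--Weinberg--Yi metric \cite{LWY} restricted to ordered collinear monopoles.

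There is no conflict with the exponential interaction of distant walls, because the limit is taken at fixed $r$. Heuristically, the power law should persist until $r\sim1/ev$, where the Higgs region between the walls outgrows the Gaussian $\delta_2$. We do not claim that (b) is uniform at infinity, or that the exponent $1/4$ is optimal.

\subsubsection*{\it Example 2: $\vg=\va_1+\va_2+\va_3$}

For $k=1$ and $N=4$ the types are $L,+,+,R$, and by \eqref{nahm} the walls appear in the order $\va_1,\va_2,\va_3$. For $k=2$ with $\Xi_-=\{1,3\}$ and $\Xi_+=\{3,4\}$ the types are $L,+,-,R$, and the $\va_2$ wall lies to the right of both others. The sign of each impurity is thus fixed by the vacua. The two sectors converge to different submanifolds of the same $\cM_{\vg}$.

\subsubsection*{\it Example 3: $\vg=\va_1+2\va_2+\va_3$}

For $k=2$, $\Xi_-=\{1,2\}$ and $\Xi_+=\{3,4\}$, the types are $L,L,R,R$. Both $(w_1,w_2)$ and $(w_3,w_4)$ are bases, so $\cR\cong GL(2,\C)$. The limit is the non-toric metric induced from $SU(4)$ monopoles of charge $(1,2,1)$. Here there are no impurities, and the Nahm matching conditions come entirely from the layers at the edges of the wall.

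\section{Domain Walls at Weak Coupling}

We shall embed Nahm configurations in the space of wall fields, and show that the embedding nearly preserves the norm and the gauge action. It then nearly preserves the equations and the quotient metric as well.

Throughout, $\eps$ is small and Nahm configurations are bounded in the sup norm. Constants may depend on this bound and on the masses, but not on $\eps$. A term is \emph{negligible} if it is $O(\exp(-c/\sqrt\eps))$ for some $c>0$. We cut the line at the midpoints between consecutive $s_j$, obtaining intervals $I_j\ni s_j$, of which the first and last are unbounded. On $I_j$ we write $\tau=(t-s_j)/\sqrt\eps$. Fix $b>0$ with $8b<\min_j(s_{j+1}-s_j)$.

\subsection{The Background}

At a point of type $L$, one color passes from the Higgs phase to the Coulomb phase. Its profile solves $\varphi_{\tau\tau}=2(\exp\varphi-1)$. We take the negative solution with
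\[
\varphi_\tau=-2(\exp\varphi-1-\varphi)^{1/2},
\]
which tends to zero like $\exp(\sqrt2\,\tau)$ as $\tau\to-\infty$. As $\tau\to+\infty$, $\varphi_{\tau\tau}+2$ has Gaussian decay. We fix the translation by requiring $\varphi_\tau+2\tau\to0$, and the first-order equation then gives $\varphi+\tau^2+1\to0$. So $f=\varphi+\tau^2+1$ approaches $1+\tau^2$ on the left and $0$ on the right, with errors $O(\exp(-|\tau|))$ in $f$ and its first two derivatives.

Let $u(t)=f(\tau)$ for $|t-s_j|\le b$. Using fixed cutoff functions, make $u=1+\tau^2$ for $t\le s_j-2b$ and $u=0$ for $t\ge s_j+2b$. By \eqref{rho},
\begin{equation}\label{layer}
\tfrac12u''=\rho_j\exp u+\text{negligible}.
\end{equation}
For type $R$ we reflect this construction in $s_j$.

On $I_j$, call a flavor $a$ a \emph{spectator} if $a\in\Xi_-$ and $a>j$, or if $a\in\Xi_+$ and $a<j$. By \eqref{chain}, $E$ is the direct sum of $U_j$ and the spectator lines $\C w_a$. Accordingly we split color space orthogonally as
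\[
\C^k=\C^{\dim U_j}\oplus\bigoplus_a\C\,\se_a .
\]
For $j$ of type $L$, $R$ or $-$, let $\se_j$ be the last basis vector of the first summand. For $t\in(s_i,s_{i+1})$, the first $n_i$ coordinates form the \emph{Coulomb block}, denoted by the subscript $C$. At each midpoint we identify the Coulomb blocks and the vectors $\se_a$ on the two sides.

The background $\Phi_*=(\alpha_*,q_*)$ has $\alpha_*$ real and diagonal. On $I_j$ its only non-zero entries are
\begin{align*}
\alpha_*\se_a&=\frac{t-s_a}{\eps}\,\se_a,&q_{*a}&=\eps^{-1/2}\se_a&&\text{for spectators, and for $a=j$ of type $-$},\\
\alpha_*\se_j&=\tfrac12u'\,\se_j,&q_{*j}&=(\rho_j\exp u)^{1/2}\se_j&&\text{for $j$ of type $L$ or $R$}.
\end{align*}
By \eqref{layer}, $\mu(\Phi_*)$ is negligible. It is supported in a fixed bounded interval.

Next we define a linear map $\iota$ from Nahm configurations to wall fields. It places $\hat\alpha$ in the Coulomb block of $\alpha$. On $I_j$ it also contributes
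\begin{equation}\label{iota}
\delta_j^{1/2}\psi_j\ \text{ to }q_j\quad(\text{type }+),\qquad
(2\delta_j)^{1/2}\,\se_j\tpsi_j\ \text{ to }\alpha\quad(\text{type }-).
\end{equation}
So an impurity of positive sign is a quark mode, while one of negative sign is an off-diagonal mode of the vector multiplet. The three kinds of contribution are orthogonal and $\int\delta_j=1$, so
\begin{equation}\label{isom}
\|\iota\nu\|^2=(1+\text{negligible})\,\|\nu\|^2 .
\end{equation}

\subsection{An Approximate Wall}

We now construct a configuration $\Phi_\nu$ of the exact form \eqref{frame}, with moduli matrix $w(\nu)$, such that
\begin{equation}\label{approx}
\Phi_\nu=\Phi_*+\iota\nu+Z(\nu),\qquad\|Z(\nu)\|\le C\eps^{1/4}.
\end{equation}
It is enough to specify $\gamma$ on each $I_j$. On spectator lines we put $\gamma w_a=(\eps\rho_a)^{-1/2}\se_a$, which reproduces the background exactly. To define $\gamma$ on $U_j$, let $\hat\gamma(t):V_i\to\C^{n_i}$ be evaluation at $t$, so that $\hat\gamma'\hat\gamma^{-1}=\hat\alpha$. In the estimates we use that a bounded function decaying exponentially in $|\tau|$ has $L^2(dt)$ norm $O(\eps^{1/4})$.

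\medskip\noindent\underline{Type $+$:} Put $\gamma=\hat\gamma$. Then $\alpha=\hat\alpha$ on this block, and $q_j=\delta_j^{1/2}(\psi_j+O(|t-s_j|))$. The error has norm $O(\eps^{1/2})$.

\smallskip\noindent\underline{Type $L$:} Extend $\hat\gamma$ to all of $U_j$ for $t<s_j$ by $\hat\gamma w_j=\se_j$. The extension is continuous at $s_j$. Put $\gamma=P\hat\gamma$, where $P$ multiplies the $\se_j$ component by $\exp(u/2)$. For $t<s_j$ there is no error. For $t>s_j$ the errors in $\alpha$ and $q_j$ are
\[
P\hat\alpha P^{-1}-\hat\alpha=O(\exp(-\tau)),\qquad
\rho_j^{1/2}P(\hat\gamma w_j-\se_j)=O(\tau\exp(-\tau^2/2)).
\]
Both have norm $O(\eps^{1/4})$. Type $R$ is the mirror image.

\smallskip\noindent\underline{Type $-$:} Continue each $y\in V_{j-1}$ through $s_j$ as a solution of $y'=\hat\alpha y$. Let $\chi$ rise from $0$ at $s_j-2b$ to $1$ at $s_j+2b$, with $\chi'$ proportional to $\delta_j$ times a fixed cutoff that equals $1$ for $|t-s_j|\le b$. Put
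\[
\gamma(y+c\,w_j)=y(t)+(2/\delta_j)^{1/2}\big(c+\chi(t)\,\tpsi_jy(s_j)\big)\se_j .
\]
Then $q_j=\eps^{-1/2}\se_j$, and the diagonal blocks of $\alpha$ are $\hat\alpha$ and $(t-s_j)/\eps$. The only other block is
\[
(2/\delta_j)^{1/2}\chi'\;\se_j\tpsi_j\big(1+O(|t-s_j|)\big),
\]
which differs from \eqref{iota} by $O(\eps^{1/2})$ in norm.

\medskip
In each case, for $t\in I_j$ with $t\ge s_j+2b$, the map $\gamma$ equals $\hat\gamma$ on $V_j$ and has the spectator form on the complementary lines. The corresponding statement with $V_{j-1}$ holds for $t\le s_j-2b$. The definitions therefore agree at the midpoints.

It remains to bound $q_i$ on $I_j$ when $i\ne j$ is not a spectator. Suppose $i>j$, so that $i\notin\Xi_-$. Repeated use of \eqref{chain} gives
\[
w_i=y+\sum_{a\in\Xi_-,\ j<a<i}c_aw_a,\qquad y\in V_j,
\]
with $y$ and the $c_a$ bounded. Up to powers of $\eps$, the term $w_a$ contributes at most
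\begin{equation}\label{tail}
\exp\big(-(s_i-s_a)(s_i+s_a-2t)/2\eps\big)
\end{equation}
to $|q_i|$, and this has negligible norm on $I_j$. For $t\ge s_j+2b$ the vector $\gamma y$ is bounded and $\rho_i$ is negligible. For $t\le s_j+2b$ we have $|\gamma y|\le C\exp(\tau^2/2)$, so the contribution of $y$ obeys \eqref{tail} with $a=j$ and is again negligible. The case $i<j$ is symmetric. This proves \eqref{approx}.

Every step of the construction is holomorphic in $\nu$. By Cauchy's estimate, each derivative of $Z$ along bounded directions is also $O(\eps^{1/4})$.

\subsection{Comparing the Gauge Actions}

Let $\cH$ be the space of Hermitian $\xi\in H^1(\R)$, with norm
\[
\|\xi\|_*^2=\|L_{\Phi_*}\xi\|^2=\int\Big[\tfrac12|\xi'|^2+\tfrac12|[\alpha_*,\xi]|^2+\sum_j|\xi q_{*j}|^2\Big].
\]
For both $\Phi=\Phi_*$ and $\Phi=\Phi_\nu$ we have $\sum q_jq_j^\dagger\ge1/\eps$ outside $[s_1-2b,s_N+2b]$. Hence $\|L_\Phi\xi\|$ controls the $L^2$ norm of $\xi$ outside this fixed interval. By \eqref{kato} it controls the $L^2$ norm of $|\xi|'$ everywhere. Therefore
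\begin{equation}\label{sup}
\sup|\xi|\le C\|L_\Phi\xi\| .
\end{equation}
Since $\|(L_{\Phi+\Psi}-L_\Phi)\xi\|\le C\|\Psi\|\sup|\xi|$, it follows that
\begin{equation}\label{coercive}
C^{-1}\|\xi\|_*\le\|L_{\Phi_\nu}\xi\|\le C\|\xi\|_* .
\end{equation}

Now normalize $\|\xi\|_*=1$, so that $|\xi(t)-\xi(t')|\le C|t-t'|^{1/2}$. At a point of type $L$, $R$ or $-$, the vector $q_{*j}$ is a multiple of $\se_j$ with $|q_{*j}|^2\ge c/\eps$ for $|\tau|\le1$. This interval has length $2\sqrt\eps$, so $|\xi\se_j|\le C\eps^{1/4}$ somewhere in it. Hence
\begin{equation}\label{dirichlet}
|\xi(t)\se_j|\le C\eps^{1/4}(1+|\tau|^{1/2}).
\end{equation}
As $\xi$ is Hermitian, the same bound holds for its $\se_j$ row. This is the origin of the Nahm boundary condition on gauge transformations.

On each $[s_i,s_{i+1}]$, take the Coulomb block $\xi_{CC}$. At any endpoint where this interval is the larger side of a point of type $L$ or $R$, remove the last row and column by subtracting an affine function of $t$. The result is an admissible Nahm parameter $\hat\xi$. By \eqref{dirichlet}, the correction and its derivative are $O(\eps^{1/4})$.

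The key estimate is that, for any bounded configurations $\nu$ and $\nu_1$,
\begin{equation}\label{key}
\big|\langle\iota\nu_1,\,L_{\Phi_*+\iota\nu}\,\xi\rangle-\langle\nu_1,\,\hat L_\nu\hat\xi\rangle\big|\le C\eps^{1/4}\|\xi\|_* .
\end{equation}
To prove it, we may replace $\hat\xi$ by $\xi_{CC}$ at a cost $O(\eps^{1/4})$. We then treat the three components of $\iota\nu_1$ in turn. Here $\alpha$ denotes the first component of $\Phi_*+\iota\nu$.

\medskip\noindent\underline{The Coulomb block:} The $CC$ block of $\xi'+[\xi,\alpha]$ is $\xi_{CC}'+[\xi_{CC},\hat\alpha]$ plus two kinds of term. On the Coulomb side of a point of type $L$ or $R$ there is $\frac12u'[\xi_{CC},\se_j\se_j^\dagger]$. By \eqref{dirichlet} it is at most $C\eps^{-1/4}(1+|\tau|^{1/2})\exp(-|\tau|)$. Near a point of type $-$ there is the Coulomb part of $(2\delta_j)^{1/2}\,\xi\se_j\tpsi_j$. Both have $L^1(dt)$ norm $O(\eps^{1/4})$, and they are paired with the bounded function $\hat\alpha_1$.

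\smallskip\noindent\underline{Type $+$:} The contribution is
\[
\int_{I_j}\delta_j\,\psi_{1j}^\dagger\,\xi_{CC}(t)\,\psi_j=\psi_{1j}^\dagger\,\xi_{CC}(s_j)\,\psi_j+O(\eps^{1/4}),
\]
by the H\"older continuity of $\xi$.

\smallskip\noindent\underline{Type $-$:} Let $\xi_{jC}$ be the Coulomb part of the $\se_j$ row, and let $\xi_{jj}=\se_j^\dagger\xi\se_j$. The contribution is
\[
\frac12\int_{I_j}(2\delta_j)^{1/2}\Big[\xi_{jC}'-\frac{t-s_j}{\eps}\,\xi_{jC}+\xi_{jC}\hat\alpha+(2\delta_j)^{1/2}\big(\xi_{jj}\tpsi_j-\tpsi_j\xi_{CC}\big)\Big]\tpsi_{1j}^\dagger .
\]
The first two terms combine into the total derivative of $\delta_j^{1/2}\xi_{jC}$, whose boundary values are negligible. The third is $O(\eps^{1/4})$ because $\int\delta_j^{1/2}=O(\eps^{1/4})$. The fourth is $O(\eps^{1/4})$ by \eqref{dirichlet}. The last equals $-\tpsi_j\xi_{CC}(s_j)\tpsi_{1j}^\dagger+O(\eps^{1/4})$.

\medskip
The surviving terms add up to $\langle\nu_1,\hat L_\nu\xi_{CC}\rangle$, which proves \eqref{key}.

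\subsection{The Metric Revisited}

Let $\nu$ now solve \eqref{nahm} and represent a point of the compact set $K$. In the gauge where $\hat A$ is constant on each interval, we may choose these representatives uniformly bounded. By \eqref{quad}, for $\zeta\in\cH$,
\[
\cE_{\Phi_*+\iota\nu}(\zeta)=\cE_{\Phi_*}(\zeta)+2\re\langle\iota\nu,\,L_{\Phi_*+\iota\nu/2}\,\zeta\rangle .
\]
The first term is negligible. By \eqref{key} and the Nahm equation \eqref{weak}, the second is $O(\eps^{1/4})\|\zeta\|_*$. Applying \eqref{quad} once more to add $Z(\nu)$, we obtain
\begin{equation}\label{resid}
\|\cE_{\Phi_\nu}\|_{\cH^*}\le C\eps^{1/4}.
\end{equation}

To correct $\Phi_\nu$ to a true wall, consider the map $F(\xi)=\cE_{e^\xi\Phi_\nu}$ from $\cH$ to $\cH^*$. We have
\begin{equation}\label{expo}
e^\xi\Phi_\nu-\Phi_*=e^\xi\cdot(\Phi_\nu-\Phi_*)+\int_0^1e^{r\xi}\cdot L_{\Phi_*}\xi\,dr .
\end{equation}
By \eqref{sup}, this is a smooth map from $\cH$ to $L^2$, and on the unit ball each of its derivatives is bounded uniformly in $\eps$. By \eqref{quad} with $\Phi=\Phi_*$, the same is true of $F$. The derivative $dF(0)$ is the bilinear form $2\re\langle L_{\Phi_\nu}\xi,L_{\Phi_\nu}\zeta\rangle$, which is uniformly invertible by \eqref{coercive}.

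Given \eqref{resid}, the inverse function theorem supplies a zero of $F$ with $\|\xi\|_*\le C\eps^{1/4}$. The configuration $\Phi=e^\xi\Phi_\nu$ is a weak solution of \eqref{eqs}. It is smooth in a suitable gauge, since its $H$ solves an ordinary differential equation with smooth coefficients. By the uniqueness in Section \ref{s:matrix}, it is the wall $\Theta_\eps(\nu)$. Equations \eqref{approx}, \eqref{sup} and \eqref{expo} give
\begin{equation}\label{close}
\sup|\xi|\le C\eps^{1/4},\qquad\|\Phi-\Phi_*-\iota\nu\|\le C\eps^{1/4}.
\end{equation}
In particular \eqref{coercive} also holds with $\Phi$ in place of $\Phi_\nu$.

Let $\nu_1$ be a horizontal vector with $\|\nu_1\|=1$. On each interval $\hat\alpha_1$ solves a linear differential equation with bounded coefficients, so $\nu_1$ is uniformly bounded. The configurations $e^\xi\Phi_{\nu+r\nu_1}$, with $\xi$ held fixed, have the form \eqref{frame} with moduli matrix $w(\nu+r\nu_1)$. Their derivative $\Psi$ at $r=0$ therefore represents $d\Theta_\eps(\nu_1)$. By the bound on the derivative of $Z$ and by \eqref{close},
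\[
\|\Psi-\iota\nu_1\|\le C\eps^{1/4}.
\]
With \eqref{isom}, this gives $\|\Psi\|^2=1+O(\eps^{1/4})$.

Next, $\Psi$ is almost orthogonal to the gauge orbit. For $\zeta\in\cH$, equations \eqref{close} and \eqref{key} give
\[
\langle\Psi,L_\Phi\zeta\rangle=\langle\nu_1,\hat L_\nu\hat\zeta\rangle+O(\eps^{1/4})\|\zeta\|_*=O(\eps^{1/4})\,\|L_\Phi\zeta\| ,
\]
where we used that $\nu_1$ is horizontal. By \eqref{orth}, the bound extends to complex $\zeta$. The projection of $\Psi$ onto the complex gauge orbit thus has norm $O(\eps^{1/4})$, and \eqref{quot} yields
\[
v^{-2}\,G_\eps\big(d\Theta_\eps\nu_1,d\Theta_\eps\nu_1\big)=\|\Psi\|^2-O(\eps^{1/2})=1+O(\eps^{1/4}).
\]
This is the inequality in part (b) of the theorem.

Finally we turn to derivatives. Choose a basis $\nu_p$ of horizontal vectors at $\nu$ and put $\nu(z)=\nu+\sum z^p\nu_p$. The $z^p$ are local holomorphic coordinates on $\cN$. By \eqref{approx} and Cauchy's estimate, every $z$-derivative of $\Phi_{\nu(z)}-\Phi_*$ is bounded in $L^2$ uniformly in $\eps$. The map $F$ is then smooth in $(z,\xi)$ with uniform bounds. The implicit function theorem gives the solution $\xi(z)$ on a ball independent of $\eps$, with each derivative uniformly bounded.

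On this ball, \eqref{quot} reads
\[
v^{-2}\Theta_\eps^*G_\eps=\big\|\big(1-L(L^*L)^{-1}L^*\big)\,e^{\xi(z)}\cdot d\Phi_{\nu(z)}\big\|^2 ,
\]
where $L$ is $L_\Phi$ at the wall $\Phi=e^{\xi(z)}\Phi_{\nu(z)}$, acting on $\cH\otimes\C$. The operator $L$ is affine in $\Phi-\Phi_*\in L^2$ with uniformly bounded coefficients. After shrinking the ball, $L^*L$ is uniformly invertible by \eqref{orth} and \eqref{coercive}. Every $z$-derivative of $v^{-2}\Theta_\eps^*G_\eps$ is therefore bounded uniformly in $\eps$. These metrics converge uniformly to $G_0$, so by the Arzel\`a--Ascoli theorem they converge in $C^\infty$. This completes the proof of the theorem.

\end{document}
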